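\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\newtheorem*{mainresult}{Main Result (informal)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\hQ}{\widehat{Q}}
\DeclareMathOperator{\diam}{diam}

\title{Universality of topological entanglement entropy throughout a gapped phase\\ for typical and for curved partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

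\begin{document}
\maketitle

\begin{abstract}
The topological entanglement entropy is meant to extract the total quantum dimension $\DD$ of a two-dimensional gapped phase from a single ground state. It can fail: constant-depth circuits produce spurious contributions that persist at all scales, and it has been open how much fine-tuning this requires. We prove that for \emph{every} state in the phase of a quantum double or string-net model, the failure is confined to exceptional partitions. For a randomly placed partition of size $\ell$, the mean error is $O(\ell^{-1}\log^6\ell)$, which is optimal up to the logarithm. In periodic systems, curved boundaries need no averaging. In particular, the round Levin--Wen annulus yields $2\log\DD$ along every periodic gapped path starting from such a model. There is no small parameter. The proof combines an identity for entropies, which resembles the swapping trick of Adhikari, Henheik, Lemm and Wessel for Gibbs weights, with a sum rule.
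\end{abstract}

\section{Introduction}

A basic question about two-dimensional gapped systems is how to recognize the phase from one ground state $\omega$. The best-known answer is due to Kitaev and Preskill~\cite{KP} and to Levin and Wen~\cite{LW}. One divides a large disc or annulus into regions $A_1,A_2,A_3$ and combines their von Neumann entropies into
\begin{equation}\label{eq:tau}
\begin{aligned}
\tau_\omega={}&S(A_1A_2)+S(A_1A_3)+S(A_2A_3)\\
&-S(A_1)-S(A_2)-S(A_3)-S(A_1A_2A_3).
\end{aligned}
\end{equation}
Terms proportional to boundary lengths cancel. The remainder is the \emph{topological entanglement entropy} (TEE). It was predicted to converge to $\log\DD$ for the disc and to $2\log\DD$ for the annulus, everywhere in the phase, where $\DD$ is the total quantum dimension of the anyons. This is exact in solvable models, and the TEE has become a standard diagnostic of topological order.

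As a statement about all states and all partitions, the prediction is false. Bravyi observed that a cluster state laid along the boundary of a region contributes to~\eqref{eq:tau} at any size, although it is prepared from a product state in constant depth; see~\cite{ZH}. This \emph{spurious} TEE occurs even in translation-invariant systems~\cite{WDC}. Kim, Levin, Lin, Ranard and Shi~\cite{KLLRS} proved that circuits acting on solvable states can only increase the Levin--Wen quantity. They left open how generically their lower bound is attained. We therefore consider the following problem.

\begin{problem}
Determine how much fine-tuning a spurious TEE requires, and find partitions for which the TEE is correct throughout a gapped phase.
\end{problem}

We solve this problem for all phases that contain a state satisfying the entanglement bootstrap axioms~\cite{SKK}. These include the phases of all quantum double and string-net models. One step of our proof resembles the swapping trick that Adhikari, Henheik, Lemm and Wessel~\cite{AHLW}, building on Adhikari and Cao~\cite{AC}, used to prove locality of weakly interacting Gibbs states. Section~\ref{sec:strategy} compares the two.

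\begin{remark}[Two meanings of ``generic'']
One can vary the state or the partition. We vary the partition, so the conclusions apply to any given state in the phase, however special. We do not show that a prescribed lattice-aligned partition gives the correct value for a generic Hamiltonian.
\end{remark}

\subsection{Summary of main results}

Let $\sigma$ be a solvable state. Let $\omega$ be obtained from $\sigma$ by a finite-time evolution under a quasi-local interaction of arbitrary strength. This is how ground states along a gapped path are related. Theorems~\ref{thm:typical} and~\ref{thm:curved} give the following.

\begin{mainresult}
Fix the shape of a partition and dilate it by $\ell$. If it is rotated and translated at random, then
\[
\mathbb{E}\,|\tau_\omega-\tau_\sigma|\le C\,\ell^{-1}\log^6\ell .
\]
If the system is periodic and every boundary arc is curved somewhere, then in every position
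\[
|\tau_\omega-\tau_\sigma|\le C\,\ell^{-1/2}\log^5\ell .
\]
Here $\tau_\sigma=\log\DD$ for Kitaev--Preskill partitions and $\tau_\sigma=2\log\DD$ for Levin--Wen partitions.
\end{mainresult}

For constant-depth circuits the logarithms are absent. A spurious TEE of order one then occurs for at most a fraction $O(1/\ell)$ of all placements, and Section~\ref{sec:sharp} shows that this fraction is attained.

\subsection{Discussion}

Earlier work on the TEE away from solvable points falls into three groups.

\begin{itemize}
\item \emph{Inequalities.} The lower bound of~\cite{KLLRS} was rederived by Levin~\cite{Levin} from assumptions on anyon string operators. By Bravyi's example, no matching upper bound holds for all partitions.

\item \emph{Perturbation theory and R\'enyi entropies.} Kim~\cite{Kim} bounded the first-order variation of the TEE at quantum double and string-net ground states. Oliviero, Leone, Zhou and Hamma~\cite{OLZH} proved stability of a ratio of averaged purities under random shallow circuits.

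\item \emph{Stabilizer states.} Here spurious contributions have been traced to subsystem symmetries and to symmetry-protected order along the cut, and they are known to be sensitive to its shape~\cite{ZH,WDC,KB}. Han, Liang, Wang, Yang, Gu and Chen~\cite{Han} recently constructed Levin--Wen partitions free of spurious contributions for translation-invariant Pauli stabilizer codes, and asked for diagnostics beyond that setting. This is the earlier result closest to Theorem~\ref{thm:curved}.
\end{itemize}

To our knowledge, none of these approaches gives convergence of the von Neumann TEE throughout a phase, for any family of partitions. Our results allow non-abelian anyons, nonzero correlation length and arbitrary distance from the solvable point. Theorem~\ref{thm:typical} also allows arbitrary spatial inhomogeneity.

There is a related development in operator algebras. Ogata~\cite{Ogata} introduced approximate Haag duality, in which a cone is slightly widened, because it is stable throughout a phase. Liu and van Luijk~\cite{LvL} characterized exact Haag duality by the vanishing of a conditional mutual information. Liu et al.~\cite{Liu} study how close approximate duality comes to exact duality, and connect the failure of the latter along special cuts with spurious TEE. Our Lemma~\ref{lem:buffer} is an entropic, finite-scale relative of approximate Haag duality, and the use we make of it is in a similar spirit.

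\begin{example}
Consider the toric code in a uniform magnetic field. Corollaries~\ref{cor:annulus} and~\ref{cor:gapped} show that the Levin--Wen entropy of a round annulus converges to $2\log2$ for every field that can be reached from zero without closing the gap above the four lowest states. The field may be arbitrarily close to the phase transition.
\end{example}

\subsection{Applications and outlook}

Theorem~\ref{thm:typical} turns the TEE into an invariant of the phase: average over placements and let $\ell\to\infty$. The invariant proposed in~\cite{KLLRS} instead requires a minimization over circuits.

The results also apply to a chiral state $\omega$ whenever $\omega\otimes\overline\omega$ lies in the phase of a solvable state, since complex conjugation preserves entropies and so $\tau_{\omega\otimes\overline\omega}=2\tau_\omega$. This doubling argument is taken from~\cite{KLLRS}. Its hypothesis is expected to hold in general but is not proved here. We leave open the optimal exponent for curved partitions and the extension to higher dimensions.

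\section{Setup and main results}

\subsection{Mathematical setup}\label{sec:setup}

Let $\LL\subset\mathbb{R}^2\cong\mathbb{C}$ be the triangular lattice with unit spacing. Each site carries a space $\mathbb{C}^q$ and may be viewed as a hexagonal cell of microscopic spins. In entropies, a subset of the plane stands for the sites it contains. We write $Y^{+r}$ for the closed Euclidean $r$-neighbourhood of $Y$, and juxtaposition for disjoint unions.

Set $S(X|Y)=S(XY)-S(Y)$ and $I(X:Z|Y)=S(X|Y)-S(X|YZ)$. We use the following standard consequences of strong subadditivity~\cite{LR}:
\begin{gather}
0\le I(X:Z|Y)\le 2|Z|\log q,\qquad S(X|Y)+S(X|Z)\ge0,\label{eq:ssa}\\
I(X:Z|X'YZ')\le I(XX'X'':ZZ'Z''|Y).\label{eq:mono}
\end{gather}
We also use data processing: a channel acting on $Y$ cannot decrease $S(X|Y)$.

\begin{definition}[Reference state]
A state $\sigma$ on $\LL$ is a \emph{reference state} if
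\begin{equation}\label{eq:axiom}
S(x|B)+S(x|D)=0
\end{equation}
for every site $x$ and every division of its six neighbours into two arcs $B$ and $D$, one of which may be empty.
\end{definition}

These are the axioms A0 and A1 of~\cite{SKK}. They hold for product states and, after grouping spins into cells, for quantum double and string-net ground states~\cite{LW,SKK}.

An \emph{interaction} $\Phi$ assigns to each finite $Z\subset\LL$ a self-adjoint operator $\Phi(Z,t)$ supported in $Z$, piecewise continuous in $t\in[0,1]$, such that
\[
\|\Phi\|:=\sup_{x}\sum_{Z\ni x}|Z|\,\e^{\sqrt{\diam Z}}\sup_t\|\Phi(Z,t)\|<\infty .
\]
Let $\alpha^\Phi_t$ be its Heisenberg evolution. The \emph{phase} of $\sigma$ consists of all states $\omega=\sigma\circ\alpha_1^\Phi$. We call the pair $(\sigma,\Phi)$ \emph{periodic} if both are invariant under translations by $p\LL$ for some $p\in\mathbb{N}$.

We use the Lieb--Robinson bound in the following form; see~\cite{NSY}. If $\Phi$ and $\Phi'$ have norm at most $J$ and the same terms inside $Y^{+r}$, then for $A$ supported in $Y$ and $t\in[0,1]$,
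\begin{equation}\label{eq:LRB}
\|\alpha^\Phi_t(A)-\alpha^{\Phi'}_t(A)\|\le C_J\,|Y|\,\|A\|\,\e^{-c\sqrt r}.
\end{equation}

A \emph{circuit of range $w$} is a product of finitely many layers of unitary gates. Gates in layer $j$ have disjoint supports of diameter at most $w_j$, and $\sum_jw_j\le w$. We always take $w\ge10$.

\begin{definition}[Partition]
Consider a finite trivalent plane graph whose edges are piecewise $C^2$ regular arcs, with nonzero angles at all vertices and corners. A \emph{partition} $\PP$ is a colouring of its faces by $0,1,2,3$ in which adjacent faces have different colours and the unbounded face has colour $0$. Each edge and vertex is assigned to one adjacent face. We call $\PP$ \emph{curved} if every edge has a point of nonzero curvature.
\end{definition}

Let $A_i$ be the set of colour $i$, and define $\tau_\omega(\PP)$ by~\eqref{eq:tau}. In a \emph{Kitaev--Preskill partition}, $A_1,A_2,A_3$ are three sectors of a topological disc. In a \emph{Levin--Wen partition}, a topological annulus is cut into four sectors coloured $1,2,3,2$ in cyclic order, and its complement has colour $0$.

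For a rigid motion $g$, we write $\ell g\PP$ for the image of $\PP$ under $z\mapsto\ell g(z)$. By~\cite{SKK}, a reference state determines a total quantum dimension $\DD$, and for large $\ell$,
\begin{equation}\label{eq:refvalue}
\tau_\sigma(\ell g\PP)=
\begin{cases}
\log\DD&\text{for Kitaev--Preskill partitions},\\
2\log\DD&\text{for Levin--Wen partitions}.
\end{cases}
\end{equation}
Discretization may leave stray cells near vertices and corners. Lemma~\ref{lem:three} below shows that recolouring them does not change $\tau_\sigma$.

\subsection{Main results}

A \emph{random placement} is a motion $g(z)=\e^{\mathrm{i}\theta}z+b$, with $\theta$ uniform in $[0,2\pi)$ and $b$ independent and uniform in the unit disc.

\begin{theorem}[Typical partitions]\label{thm:typical}
Let $\sigma$ be a reference state, $\Phi$ an interaction, $\omega=\sigma\circ\alpha_1^\Phi$, and $\PP$ a partition. There is a constant $C=C(\PP,q,\|\Phi\|)$ such that for all $\ell\ge2$,
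\[
\mathbb{E}_g\,\bigl|\tau_\omega(\ell g\PP)-\tau_\sigma(\ell g\PP)\bigr|\le C\,\frac{\log^6\ell}{\ell}.
\]
If $\omega$ is obtained from $\sigma$ by a circuit of range $w$, the right side may be replaced by $C(\PP)\,w^3\ell^{-1}\log q$.
\end{theorem}

In periodic systems, curvature can take the place of randomness.

\begin{theorem}[Curved partitions]\label{thm:curved}
Suppose in addition that $(\sigma,\Phi)$ has period $p$ and that $\PP$ is curved. There is a constant $C=C(\PP,q,\|\Phi\|,p)$ such that for all $\ell\ge2$ and $b\in\mathbb{R}^2$,
\[
\bigl|\tau_\omega(\ell\PP+b)-\tau_\sigma(\ell\PP+b)\bigr|\le C\,\frac{\log^5\ell}{\sqrt\ell}.
\]
If $\omega$ is obtained from $\sigma$ by a circuit of range $w$, and the circuit and $\sigma$ have a common period $p\le w$, the right side may be replaced by $C(\PP)\,w^{5/2}\ell^{-1/2}\log q$.
\end{theorem}

For the Levin--Wen annulus, the radial cuts may be straight.

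\begin{corollary}[The round annulus]\label{cor:annulus}
Let $(\sigma,\Phi)$ be periodic. Cut a round annulus into four sectors along radial segments, colour them $1,2,3,2$, and dilate by $\ell$. Then, in the state $\omega$ and uniformly in the position of the centre,
\[
I(A_1:A_3|A_2)=2\log\DD+O(\ell^{-1/2}\log^5\ell).
\]
\end{corollary}

\begin{proof}
Replace the four cuts by circular arcs with the same endpoints that bulge slightly into $A_2$. By~\eqref{eq:mono}, this can only increase $I(A_1:A_3|A_2)$. Bulging the other way can only decrease it. Both new partitions are curved, and $I(A_1:A_3|A_2)=\tau_\omega+I(A_1:A_3)$.

The last term vanishes for a circuit of range $w\ll\ell$. Indeed, Theorem~\ref{thm:swap} with an empty arc shows that $\sigma$ is a product state on $A_1^{+w}$ and $A_3^{+w}$. By Lemma~\ref{lem:circuit}, the term is $O(1/\ell)$ for $\omega$. Now apply Theorem~\ref{thm:curved} and~\eqref{eq:refvalue}.
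\end{proof}

\begin{corollary}[Gapped paths]\label{cor:gapped}
Let $H_N(s)$, $s\in[0,1]$, be Hamiltonians on the tori $\LL/N\LL$ whose local terms have bounded range and are bounded in $C^1$, uniformly in $N$. Let $P_N(s)$ project onto a fixed number of lowest eigenstates, and assume that these are separated from the rest of the spectrum by a uniform gap. Suppose that every state in the range of $P_N(0)$ agrees with a reference state $\sigma$ on discs of radius $N/10$.

Then there is $c>0$ such that every state in the range of $P_N(1)$ satisfies the bound of Theorem~\ref{thm:typical} for $2\le\ell\le cN$. If $\sigma$ and the path have a fixed period, the same holds for Theorem~\ref{thm:curved} and Corollary~\ref{cor:annulus}.
\end{corollary}

\begin{proof}
By the spectral flow theorem~\cite{HW,BMNS}, $P_N(1)=U_NP_N(0)U_N^\dagger$, where $U_N$ is generated by an interaction that decays like $\exp(-c'r/\log^2r)$ in the diameter $r$, uniformly in $N$. This interaction inherits the translation symmetries of the path. Lift its terms of diameter at most $N/10$ to the plane. We obtain $\Phi$ with $\|\Phi\|$ bounded in $N$.

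By~\eqref{eq:LRB}, the given state and $\sigma\circ\alpha_1^\Phi$ agree on discs of radius $N/40$, up to a trace-norm error smaller than any power of $1/N$. Fannes' inequality~\cite{Fannes} transfers the entropy bounds.
\end{proof}

\section{Proofs}

After outlining the argument, we pass to circuits in Section~\ref{sec:circuits} and prove the swapping identity in Section~\ref{sec:swap}. Section~\ref{sec:edges} uses it to bound the error in the TEE by quantities attached to single pieces of boundary. Section~\ref{sec:sumrule} proves a sum rule for these quantities, from which both theorems follow.

\subsection{Proof strategy and the swapping trick}\label{sec:strategy}

In~\cite{AHLW}, a covariance is written in terms of two copies of the system, each expanded in configurations of interaction terms. If an empty corridor separates the two observables, the parts of the two configurations on one side of it can be exchanged without changing the product of their weights. Everything cancels except configurations that connect the observables. Weak coupling makes those negligible.

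Here a configuration is a set of gates together with a region, and its entropy plays the role of the logarithm of the weight. Two configurations can again be exchanged inside a gate-free contour, provided the contour crosses the boundary of the region at most twice. Consequently, the gates cancel from~\eqref{eq:tau} unless they connect two vertices of the partition along an edge.

For a general circuit they always do, and nothing is small. We measure the strength of such a connection by a conditional mutual information $d(F)$ attached to the boundary curve $F$. A second use of the swap shows that moving $F$ sideways by a few circuit ranges lowers a certain conditional entropy by at least $d(F)$. For a fan of curves leaving a common point, these decreases telescope, and their total is bounded independently of the number of curves. So $d(F)$ is small for most curves in the fan. Fans arise by rotating an edge about one of its points, or by translating a curved edge along a tangent.

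\subsection{Reduction to circuits}\label{sec:circuits}

The following approximation uses the block decomposition of Haah, Hastings, Kothari and Low~\cite{HHKL}.

\begin{lemma}\label{lem:circuit}
Let $\omega=\sigma\circ\alpha^\Phi_1$ and $r\ge2$. There is a circuit $U$ of range $w\le C\log^2r$ such that the entropies of $\omega$ and $U\sigma U^\dagger$ differ by at most $C/r$ on every subset of the disc of radius $r$ about the origin. If $(\sigma,\Phi)$ is periodic, then $U$ and $\sigma$ have a common period at most $w$.
\end{lemma}

\begin{proof}
We may assume that $r$ is large. For finite $Z$, let $U_Z(t)$ be the propagator generated by the terms supported in $Z$, and put $U_Z=U_Z(1)$. Fix $n\in\mathbb{N}$ and cut $Z$ into slabs $Z_i$ after every $4n$ lattice rows. Let $T_i$ be the part of $Z$ within $n$ rows of the $i$-th cut, and let $T_i^\pm$ be its two halves. We claim that
\begin{equation}\label{eq:block}
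\Bigl\|\Bigl(\prod_iU_{Z_i}\Bigr)^{\!\dagger}U_Z-\prod_i\bigl(U_{T_i^-}U_{T_i^+}\bigr)^\dagger U_{T_i}\Bigr\|\le C|Z|\,\e^{-c\sqrt n}.
\end{equation}
As functions of $t$, both unitaries are generated by terms of $\Phi$ that cross a cut. These are conjugated by $\prod_iU_{Z_i}(t)$ in the first case and by $U_{T_i^-}(t)U_{T_i^+}(t)$ in the second. Terms of diameter above $n/4$ have total norm at most $C|Z|\e^{-c\sqrt n}$. Every other term appears in both generators, and its two conjugates are compared by~\eqref{eq:LRB} with radius $n/4$. Duhamel's formula gives~\eqref{eq:block}.

Thus $U_Z$ is approximated by three layers of operators $U_Y^{\pm1}$ with $Y$ a strip. Apply the same decomposition to each factor in a second lattice direction. This gives nine layers of gates of diameter $O(n)$, with an error of the same form.

Take $Z$ to be the disc of radius $2r$, and $n\approx C\log^2r$ with $C$ large. By~\eqref{eq:LRB} and~\eqref{eq:block}, the two states differ by $O(r^{-4})$ in trace norm on the disc of radius $r$. Fannes' inequality gives the entropy bound.

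In the periodic case, choose $n$ divisible by $p$. Away from the boundary of $Z$, the gates then form a pattern of period $4n$. Continuing this pattern to the whole plane does not affect the disc of radius $r$.
\end{proof}

It therefore suffices to prove the circuit bounds in both theorems. In Theorem~\ref{thm:curved}, we first use periodicity to make $b$ bounded. For $\ell\le C(\PP)w$, the circuit bounds follow from $|\tau|\le C\ell^2\log q$. From now on, $U$ is a circuit of range $w$ and $\ell/w$ is sufficiently large.

Only finitely many sites and gates matter. We restrict $\sigma$ to a large finite set and let $\psi$ be a purification. The purifying system is regarded as lying at infinity and has colour $0$. For a pure state, $\tau$ is the sum of the entropies of the three splittings of the colours into two pairs, minus the entropies of the four single colours. In particular, it is symmetric in all four colours.

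As in~\cite{KLLRS}, we often remove light cones. The \emph{past cone} of a set $Z$ consists of the gates that meet $Z$ and all gates that must be applied before them. It is supported in $Z^{+w}$, and
\begin{equation}\label{eq:cone}
U=U_{\mathrm{rest}}\,U_{\mathrm{cone}},\qquad\text{where no gate of $U_{\mathrm{rest}}$ meets $Z$.}
\end{equation}
The \emph{future cone} gives the analogous factorization in the opposite order.

\subsection{The swapping identity}\label{sec:swap}

The local axiom~\eqref{eq:axiom} extends to large sets. For discs this is shown in~\cite{SKK}. We need a version for arbitrary connected sets and prove it at the end of this subsection.

\begin{lemma}\label{lem:markov}
Let $X,B,D\subset\LL$ be finite and disjoint. Suppose that each of $B$ and $D$ is connected or empty, and that all neighbours of sites of $X$ lie in $XBD$. Then $S(X|B)+S(X|D)=0$ in the state $\sigma$.
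\end{lemma}

\begin{definition}[Contours and configurations]
A \emph{contour} $\Gamma$ is a closed nearest-neighbour walk. Its \emph{interior} is the set of sites off $\Gamma$ about which it has nonzero winding number. Everything else off $\Gamma$ is its \emph{exterior}. A set \emph{cuts $\Gamma$ in an arc} if the visits of the walk to that set are cyclically consecutive. Empty and full arcs are allowed.

A \emph{configuration} is a pair $(V,Y)$ of a unitary and a region. Its entropy is $S(Y)$ in the state $V\psi$. It is \emph{compatible} with an arc $B$ of $\Gamma$ if $V=V_{\mathrm{in}}V_{\mathrm{out}}$ and $Y=Y_{\mathrm{in}}BY_{\mathrm{out}}$, where the subscripts indicate support in the interior and the exterior. We then denote its entropy by $S[\mathsf{i},\mathsf{o}]$, with \emph{inner data} $\mathsf{i}=(V_{\mathrm{in}},Y_{\mathrm{in}})$ and \emph{outer data} $\mathsf{o}=(V_{\mathrm{out}},Y_{\mathrm{out}})$.
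\end{definition}

\begin{theorem}[Swapping identity]\label{thm:swap}
Any two configurations compatible with the same arc of a contour satisfy
\[
S[\mathsf{i},\mathsf{o}]+S[\mathsf{i}',\mathsf{o}']=S[\mathsf{i}',\mathsf{o}]+S[\mathsf{i},\mathsf{o}'].
\]
Equivalently, the entropy change caused by altering the inner data does not depend on the outer data.
\end{theorem}

\begin{proof}
Let $X$ be the interior, $E$ the exterior, $B$ the arc and $D=\Gamma\setminus B$. Adjacent sites off $\Gamma$ have the same winding number, so Lemma~\ref{lem:markov} applies. By purity, $I(X:E|B)=S(X|B)+S(X|D)=0$ in $\psi$. This remains true in $V_{\mathrm{in}}V_{\mathrm{out}}\psi$. By~\eqref{eq:mono}, $I(Y_{\mathrm{in}}:Y_{\mathrm{out}}|B)=0$, that is,
\[
S[\mathsf{i},\mathsf{o}]=S(Y_{\mathrm{in}}B)_{V_{\mathrm{in}}\psi}+S(BY_{\mathrm{out}})_{V_{\mathrm{out}}\psi}-S(B)_\psi .
\]
The first term depends only on $\mathsf{i}$ and the second only on $\mathsf{o}$.
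\end{proof}

\begin{remark}[Drawing contours]\label{rem:draw}
We specify contours by simple closed polygons. To follow a side, choose coordinates in which it runs up the $y$-axis. One lattice direction has angle in $(30^\circ,90^\circ]$ and one has angle in $(90^\circ,150^\circ]$. Step in the first direction when $x\le0$ and in the second otherwise. The walk stays in $|x|\le1$, and $y$ increases by at least $1/2$ per step. It therefore crosses the graph of any $\frac1{100}$-Lipschitz function of $x$ only once. Joining these walks at the corners gives a contour within distance $5$ of the polygon, with the same interior outside that neighbourhood.
\end{remark}

The first consequence is an exact form of the cancellation envisaged in~\cite{KP}.

\begin{lemma}[Three colours cancel]\label{lem:three}
Suppose that each colour cuts $\Gamma$ in an arc, and that one colour occurs neither on $\Gamma$ nor in its interior. Then the value of $\tau$ in $V_{\mathrm{in}}V_{\mathrm{out}}\psi$ does not depend on $V_{\mathrm{in}}$, nor on how the interior is coloured with the other three colours.
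\end{lemma}

\begin{proof}
By symmetry, call the missing colour $0$. Let $\delta(Y)$ be the change in $S(Y)$. Theorem~\ref{thm:swap} gives $\delta(A_0)=\delta(\emptyset)=0$ and $\delta(A_0A_i)=\delta(A_i)$. Since
\[
\tau=\sum_{i=1}^3\bigl(S(A_0A_i)-S(A_i)\bigr)-S(A_0),
\]
the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:markov}]
We use induction on $|X|$. If $X\neq\emptyset$, we may assume by symmetry that some site of $X$ is adjacent to $B$. It suffices to find $x\in X$ whose neighbours in $B$ form a nonempty arc. Indeed, with $X'=X\setminus\{x\}$,
\[
S(X|B)+S(X|D)=\bigl[S(x|B)+S(x|DX')\bigr]+\bigl[S(X'|Bx)+S(X'|D)\bigr].
\]
The first bracket vanishes by~\eqref{eq:ssa} and~\eqref{eq:axiom}, and the second by induction.

Suppose the neighbours in $B$ of some $x\in X$ do not form an arc. Since $B$ is connected, a simple cycle in $B\cup\{x\}$ separates two neighbours of $x$ that are not in $B$. The set $D$ lies on one side of this cycle. The component $K$ of $\LL\setminus(B\cup\{x\})$ containing the neighbour on the other side avoids $D$, and is therefore contained in $X$.

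Among all pairs $(x,K)$ with $x\in X$ and $K\subset X$ a component of $\LL\setminus(B\cup\{x\})$, choose one with $|K|$ minimal. The finite set $K$ has more than one outer neighbour, so some $y\in K$ is adjacent to $B$. If the neighbours of $y$ in $B$ did not form an arc, a cycle in $B\cup\{y\}$ would separate two of its other neighbours. The one on the side not containing $x$ would lie in a component of $\LL\setminus(B\cup\{y\})$ contained in $K\setminus\{y\}$. This contradicts minimality, so $y$ is the required site.
\end{proof}

\subsection{Reduction to single boundary pieces}\label{sec:edges}

Choose a smooth interior point $p_e$ on each edge $e$ of $\PP$. Take $a>0$ so small that the discs of radius $100a$ about these points are disjoint, and each meets the graph in one $C^2$ arc whose tangent stays within angle $10^{-3}$ of the tangent at $p_e$. Put $h=a\ell$. We may assume $h\ge100w$.

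Fix a rigid motion $g$. A positively oriented Cartesian frame $(x,y)$ is \emph{adapted} to $e$ if its origin is within $h/100$ of $\ell g(p_e)$, its $x$-axis is within angle $10^{-3}$ of the tangent line there, and its $y$-axis points into the face to which $e$ is assigned. In the square $[-10h,10h]^2$, the partition $\ell g\PP$ then has just two colours, occupying $\{y<F_e(x)\}$ and $\{y\ge F_e(x)\}$, with $|F_e'|\le1/400$ and $|F_e|\le h/20$.

\begin{definition}[Window and defect]
Given a frame and a point $o$, use coordinates centred at $o$ and define the \emph{window}
\[
Q_o=[-2h,2h]\times[-h,h],\qquad \hQ_o=[-3h,3h]\times[-2h,2h].
\]
A curve is \emph{admissible} if over $[-h,h]$ it is the graph of a $\frac1{100}$-Lipschitz function $F$ with $|F|\le h/2$. Set
\[
L=\hQ_o\cap\{x<-h\},\quad R=\hQ_o\cap\{x>h\},\quad B_F=\hQ_o\cap\{|x|\le h,\ y<F(x)\}.
\]
Let $U_o$ be the circuit formed by the gates of $U$ contained in $Q_o$. The \emph{defect} of the curve is
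\[
d_o(F)=I(L:R|B_F)\quad\text{in the state }U_o\psi .
\]
We call the lines $x=-h$ and $x=h$ the left and right \emph{walls}.
\end{definition}

\begin{proposition}\label{prop:edges}
For each edge $e$, choose an adapted frame and points $o_e^\pm$ within distance $h/10$ of $(\pm5h,0)$. Then
\[
\bigl|\tau_{U\psi}(\ell g\PP)-\tau_\psi(\ell g\PP)\bigr|\le2\sum_e\bigl(d_{o_e^-}(F_e)+d_{o_e^+}(F_e)\bigr).
\]
\end{proposition}

\begin{proof}
For a fixed edge, we drop the index $e$ and let $x_\pm$ be the first coordinates of $o^\pm$. Define the rectangles
\[
X_*=(x_-+h,\,x_+-h)\times[-4h,4h],\qquad \Omega_*=[x_--h,\,x_++h]\times[-6h,6h].
\]
Obtain $X$ by moving each side of $X_*$ inward by $3w$, and $\Omega$ by moving each side of $\Omega_*$ outward by $3w$. Let $B$ and $D$ be the parts of the ring $\Omega\setminus X$ with $y<F(x)$ and $y\ge F(x)$, and let $E$ be the complement of $\Omega$. Define $B_*$ and $E_*$ in the same way from $X_*$ and $\Omega_*$. Put
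\[
\Delta_e=I(X:E|B)_{U\psi}.
\]

\emph{Step 1: a unitary supported in $X$ changes $\tau$ by at most $2\Delta_e$.}
Let $P$ and $P'$ be the colour classes below and above the edge, and let $T,T'$ be the other two. Write $P_0=P\cap X$ and $P_1=P\setminus X$. Purity and the chain rule give
\begin{align*}
\tau&=S(PP')-S(T)-S(T')+I(T:T'|P),\\
I(T:T'|P)&=I(T:T'|P_1)+I(P_0:T|P_1T')-I(P_0:T|P_1).
\end{align*}
We have $B\subset P_1\subset BE$ and $T,T'\subset E$. By~\eqref{eq:mono}, the last two conditional mutual informations lie in $[0,\Delta_e]$. A unitary in $X$ leaves $\Delta_e$ unchanged, as well as $S(PP')$, $S(T)$, $S(T')$ and $I(T:T'|P_1)$. This proves the assertion.

\emph{Step 2: once every edge is cut, all gates cancel.}
Let $W_e$ be the future cone of the disc of radius $h$ about $\ell g(p_e)$. It is supported in the rectangle $X$ belonging to $e$. We have $U=(\prod_eW_e)U'$, where no gate of $U'$ meets any of these discs. Each $\Delta_e$ is invariant under all $W_{e'}$, so removing them one at a time gives
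\begin{equation}\label{eq:cut}
|\tau_{U\psi}-\tau_{U'\psi}|\le2\sum_e\Delta_e .
\end{equation}

Apply~\eqref{eq:cone} to $U'$, with $Z$ the $w$-neighbourhood of the graph. Every gate of $U'_{\mathrm{rest}}$ lies in a single face, so this factor does not affect $\tau$. The factor $U'_{\mathrm{cone}}$ is supported within $2w$ of the graph and outside the discs.

Deleting the open discs of radius $a/2$ about the points $p_e$ from the graph of $\PP$ leaves one tripod per vertex. Surround the tripods by simple polygons with disjoint closed interiors, each meeting the graph only in three perpendicular crossings inside the deleted discs. These polygons depend only on $\PP$. For $\ell/w$ large, uniformly in $g$, Remark~\ref{rem:draw} turns their images into contours that satisfy the hypothesis of Lemma~\ref{lem:three}. Moreover, $U'_{\mathrm{cone}}$ is a product of unitaries supported in their interiors. Removing these one at a time gives $\tau_{U'\psi}=\tau_\psi$.

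It remains to prove $\Delta_e\le d_{o^-}(F)+d_{o^+}(F)$.

\emph{Step 3: only the gates in the two windows matter.}
Put $V=U_{o^-}U_{o^+}$, and let $Z$ be the set of sites of $B$ within distance $w$ of $D$. Since $Z^{+w}\subset Q_{o^-}\cup Q_{o^+}$, the circuits $U$ and $V$ have the same past cone of $Z$. Hence $U=GV$, where $G=U_{\mathrm{rest}}V_{\mathrm{rest}}^\dagger$ has range $2w$ and no gate of $G$ meets both $B$ and $D$.

Now factor $G=G_{\mathrm{rest}}G_{\mathrm{cone}}$ with respect to $X\cup E$. Each gate of $G_{\mathrm{rest}}$ lies in $B$ or in $D$. Each gate of $G_{\mathrm{cone}}$ lies in $X_*$ or in $E_*$. Using~\eqref{eq:mono},
\[
\Delta_e=I(X:E|B)_{G_{\mathrm{cone}}V\psi}\le I(X_*:E_*|B_*)_{G_{\mathrm{cone}}V\psi}=I(X_*:E_*|B_*)_{V\psi}.
\]

\emph{Step 4: the two windows decouple.}
Draw contours along the boundaries of $o^\pm+[-\frac52h,\frac52h]\times[-\frac32h,\frac32h]$. Each of the regions
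\[
Y=B_*,\quad X_*B_*,\quad B_*E_*,\quad X_*B_*E_*
\]
cuts both contours in an arc. By Theorem~\ref{thm:swap}, the change of $S(Y)$ caused by switching on $U_{o^\pm}$ can be computed with the other window switched off and with $Y$ replaced by $Y\cap\hQ_{o^\pm}$. Inside $\hQ_{o^\pm}$, the set $B_*$ is $B_F$, and $X_*,E_*$ are $L,R$ in some order. Therefore
\[
I(X_*:E_*|B_*)_{V\psi}=I(X_*:E_*|B_*)_\psi+\sum_{\pm}\bigl(d_{o^\pm}(F)-I(L:R|B_F)_\psi\bigr),
\]
where $L,R,B_F$ refer to the respective window. The first term on the right vanishes by Theorem~\ref{thm:swap}, applied along the boundary of $[x_-,x_+]\times[-5h,5h]$. The subtracted terms are nonnegative. Together with~\eqref{eq:cut}, this proves the proposition.
\end{proof}

\subsection{The sum rule}\label{sec:sumrule}

We now work in one window, in coordinates centred at $o$. Entropies refer to $\varphi=U_o\psi$ unless indicated otherwise. For $-h+10w\le t\le h$, put
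\[
B_F^t=B_F\cap\{x\le t\},\qquad R^t=\hQ_o\cap\{x>t\}.
\]
The next lemma says that a small bump on the boundary carries at least as much information about $L$ as everything to the right of it.

\begin{lemma}[Swapping with a buffer]\label{lem:buffer}
Let $F$ be admissible. If $G\ge F$ on $[-h,t]$ and $G\ge F+4w$ on $[t-10w,t]$, then
\[
S(L|B_G^t)\le S(L|B_F^tR^t).
\]
\end{lemma}

\begin{proof}
Write $U_o=U_{\mathrm{r}}U_{\mathrm{l}}$, where $U_{\mathrm{l}}$ is the past cone of $\{x\le t-10w\}$. Then $U_{\mathrm{l}}$ is supported in $Q_o\cap\{x\le t-9w\}$ and $U_{\mathrm{r}}$ in $Q_o\cap\{x>t-10w\}$. In particular, $U_{\mathrm{r}}$ does not act on $L$. Put $\chi=U_{\mathrm{l}}\psi$ and
\[
M=B_F^t\cup\bigl(B_{F+2w}^t\cap\{x>t-10w\}\bigr)\cup\bigl(\hQ_o\cap\{x>t-2w\}\bigr).
\]
With $M'=M\cap\{x\le t-2w\}$, we show that
\[
S(L|B_G^t)_\varphi\le S(L|M')_\chi=S(L|M)_\chi\le S(L|B_F^tR^t)_\varphi .
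\]

For the first inequality, note that $\chi=U_{\mathrm{r}}^\dagger\varphi$. The past cone of $M'$ in the circuit $U_{\mathrm{r}}^\dagger$ is supported in
\[
Q_o\cap\{t-10w<x\le t-w,\ y<F(x)+4w\}\subset B_G^t,
\]
and also $M'\subset B_G^t$. Thus a channel on $B_G^t$ maps the marginal of $\varphi$ on $LB_G^t$ to that of $\chi$ on $LM'$, and data processing applies.

The last inequality follows in the same way, because $M$ contains both $B_F^tR^t$ and the support of its past cone in $U_{\mathrm{r}}$.

For the equality, draw a contour along the boundary of $[-4h,t-6w]\times[-3h,3h]$. It meets $M$ only on its right side, between $y=-2h$ and the graph of $F+2w$. So $M$ and $M'$ cut it in the same arc. Its interior contains $L$ and the support of $U_{\mathrm{l}}$, and its exterior contains $M\setminus M'$. Swapping the inner data of $(U_{\mathrm{l}},LM)$ and $(U_{\mathrm{l}},M')$ gives $S(LM)+S(M')=S(M)+S(LM')$ in $\chi$.
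\end{proof}

\begin{proposition}[Sum rule]\label{prop:sum}
Let $F_0\le F_1\le\dots\le F_m$ be admissible curves with
\[
F_m(-h)-F_0(-h)\le w\qquad\text{and}\qquad F_{k+1}(h)-F_k(h)\ge5w\quad(0\le k<m).
\]
Then, with an absolute constant $C$,
\[
\sum_{k=0}^md_o(F_k)\le Cw^2\log q .
\]
\end{proposition}

\begin{proof}
The Lipschitz bound gives $F_{k+1}\ge F_k+4w$ on $[h-10w,h]$. By Lemma~\ref{lem:buffer} with $t=h$, for $k<m$,
\[
d_o(F_k)=S(L|B_{F_k})-S(L|B_{F_k}R)\le S(L|B_{F_k})-S(L|B_{F_{k+1}}).
\]
Summing and adding $d_o(F_m)$, we obtain
\[
\sum_{k=0}^md_o(F_k)\le S(L|B_{F_0})-S(L|B_{F_m}R).
\]

Now take $t=-h+10w$. By~\eqref{eq:ssa} and another application of Lemma~\ref{lem:buffer},
\begin{align*}
S(L|B_{F_0})&\le S(L|B^t_{F_0}),\\
S(L|B_{F_m}R)&\ge S(L|B_{F_m}^tR^t)\ge S(L|B^t_{F_m+4w}).
\end{align*}
The set $B^t_{F_m+4w}\setminus B^t_{F_0}$ lies in a rectangle with sides $10w$ and $6w$, so it contains $O(w^2)$ sites. The claim follows from~\eqref{eq:ssa}.
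\end{proof}

\subsection{Proof of Theorem~\ref{thm:typical}}

Divide the set of placements into finitely many measurable cells, in each of which $\theta$ varies by at most $10^{-3}$ and every $g(p_e)$ varies by at most $a/100$. The number of cells depends only on $\PP$. Within a cell, we can use one adapted frame per edge and the fixed points $o_e^\pm=(\pm5h,0)$.

Fix a cell, an edge and one of its two windows $o$. Let $F_g$ describe the edge in placement $g$. By Proposition~\ref{prop:edges}, it suffices to prove
\begin{equation}\label{eq:cell}
\int_{\mathrm{cell}}d_o(F_g)\,\mathrm{d}\theta\,\mathrm{d}b\le Cw^3\ell^{-1}\log q .
\end{equation}

Let $\gamma(u)$ parametrize the edge of $\PP$ near $p_e$ by arc length. Parametrize the left wall of the window as $\ell(z_0+\eta\nu)$, where $\nu$ is a unit vector and $\eta\in\mathbb{R}$. For each $g$ in the cell, the arc meets this wall exactly once. This determines $u$ and $\eta$ through
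\[
b=z_0+\eta\nu-\e^{\mathrm{i}\theta}\gamma(u).
\]
We use $(\theta,u,\eta)$ as coordinates on the cell. The Jacobian of $(u,\eta)\mapsto b$ has modulus at most $1$, and $u$ and $\eta$ range over intervals of bounded length.

Fix $u$ and $\eta$, and let $\Theta$ be the set of angles for which the placement lies in the cell. The corresponding curves $F_\theta$ are rotations of one another about a point $(x_0,y_0)$ on the left wall. Between the walls,
\[
\partial_\theta F_\theta(x)=(x-x_0)+F_\theta'(x)\bigl(F_\theta(x)-y_0\bigr)\ge\tfrac12(x-x_0).
\]
So the curves are ordered, they agree on the left wall, and for $\theta<\theta'$ they are at least $h(\theta'-\theta)$ apart on the right wall.

Put $\delta=5w/h$. For every $\theta_0\in[0,\delta)$, Proposition~\ref{prop:sum} gives
\[
\sum_{\theta\in\Theta\cap(\theta_0+\delta\mathbb{Z})}d_o(F_\theta)\le Cw^2\log q .
\]
Integrating over $\theta_0$ yields $\int_\Theta d_o(F_\theta)\,\mathrm{d}\theta\le C\delta w^2\log q$. Integrating over $u$ and $\eta$ proves~\eqref{eq:cell}, and hence the bound for circuits. The general bound follows from Lemma~\ref{lem:circuit} with $r=C\ell$. \qed

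\subsection{Proof of Theorem~\ref{thm:curved}}

Choose each $p_e$ at a point of nonzero curvature. Use the frame centred at $\ell p_e+b$ and tangent to the edge. The edge is then the graph of $F(x)=\ell f(x/\ell)$, where $f$ depends only on $\PP$ and $e$. After decreasing $a$, we have $\kappa\le|f''|\le2\kappa$ on $[-10a,10a]$ for some $\kappa>0$. We treat $f''>0$. In the other case, the order of the curves below is reversed.

By Proposition~\ref{prop:edges}, it suffices to find a point within $h/10$ of each of $(\pm5h,0)$ whose window has defect at most $Cw^{5/2}\ell^{-1/2}\log q$.

Fix the sign. Since $f'$ is strictly monotone and lattice directions are dense, there is $\xi$ with $|\xi-(\pm5a-a)|\le a/100$ at which the tangent to $f$ is parallel to a nonzero vector of $\LL$. This vector can be chosen independently of $\ell$, $b$ and $w$. As $p\le w$, it has a multiple $v=(v_1,v_2)\in p\LL$ with
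\[
\frac{3w}{\kappa a}\le v_1\le Cw,\qquad v_2=F'(\xi\ell)\,v_1 .
\]
Let $o=(\xi\ell+h,0)$, so that the walls are $x=\xi\ell$ and $x=\xi\ell+2h$. Consider the translates of the edge by $-kv$,
\[
F_k(x)=F(x+kv_1)-kv_2,\qquad 0\le k\le m:=\Bigl\lfloor\frac1{v_1}\sqrt{\frac{w\ell}{\kappa}}\Bigr\rfloor .
\]
For $\ell/w$ large, $m|v|\le h/100$, and all these curves are admissible in the window at $o$. Between the walls,
\[
F_{k+1}(x)-F_k(x)=\int_{x+kv_1}^{x+(k+1)v_1}\bigl(F'(s)-F'(\xi\ell)\bigr)\,\mathrm{d}s\ge\frac{\kappa v_1(x-\xi\ell)}{\ell}.
\]
Thus the curves are ordered, and consecutive ones are at least $2\kappa av_1\ge6w$ apart on the right wall. On the left wall,
\[
F_m(\xi\ell)-F_0(\xi\ell)\le\frac{\kappa(mv_1)^2}{\ell}\le w .
\]

Proposition~\ref{prop:sum} applies. Since $m+1\ge c\sqrt{\ell/w}$, some $k\le m$ satisfies
\[
d_o(F_k)\le Cw^{5/2}\ell^{-1/2}\log q .
\]
Translation by $kv$ preserves $\sigma$ and $U$, so $d_o(F_k)=d_{o+kv}(F)$. The point $o+kv$ is within $h/10$ of $(\pm5h,0)$, as required. This proves the bound for circuits, and Lemma~\ref{lem:circuit} gives the general case. \qed

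\section{Sharpness}\label{sec:sharp}

A periodic array of Bravyi's cluster chains, of the kind considered in~\cite{ZH,WDC}, shows that the power of $\ell$ in Theorem~\ref{thm:typical} cannot be improved. It also shows that curvature cannot be dropped from Theorem~\ref{thm:curved}.

\begin{proposition}
There are a product state $\sigma$, a periodic constant-depth circuit $U$, a Kitaev--Preskill partition $\PP$ and $c>0$ such that $\omega=U\sigma U^\dagger$ satisfies
\[
\mathbb{P}_g\bigl(\tau_\omega(\ell g\PP)=\log2\bigr)\ge\frac c\ell
\]
for all large $\ell$, whereas $\tau_\sigma=0$.
\end{proposition}

\begin{proof}
Put two qubits on each site and take the lattice rows to be horizontal. Two adjacent rows form a zigzag chain. On each such chain, prepare a one-dimensional cluster state, using one qubit of each of its sites. Let
\[
A_1=[0,1]\times[0,1],\quad A_2=[0,1]\times[-1,0),\quad A_3=[-1,0)\times[-1,1].
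\]
With probability at least $c/\ell$, we have $|\theta|<1/(4\ell)$ and the point $\ell b$ is at distance at least $1/4$ from every row. The edge between colours $1$ and $2$ then lies strictly between two adjacent rows.

The quantity $\tau$ is additive over chains. It vanishes for a chain that misses colour $1$ or colour $2$, so only one chain contributes. From left to right, this chain has colour $0$, then a long stretch of colour $3$, then some number $n\ge2$ of sites alternating between $1$ and $2$, and then colour $0$ again.

The entropy of a region in a graph state is $\log2$ times the rank over $\mathbb{F}_2$ of the adjacency matrix across the cut~\cite{HEB}. On a chain, each maximal run of $k$ consecutive cut bonds contributes $\lceil k/2\rceil$ to this rank. In units of $\log2$, and for either parity of $n$, we find
\begin{gather*}
S(A_3)=S(A_1A_2)=S(A_1A_2A_3)=2,\\
S(A_1)+S(A_2)=n,\qquad S(A_1A_3)+S(A_2A_3)=n+3 .
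\end{gather*}
Substituting into~\eqref{eq:tau} gives $\tau_\omega=\log2$.
\end{proof}

\end{document}
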